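\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}_s}
\newcommand{\PP}{\mathcal{P}}

\title[Annihilation of crystal dislocations]
{Annihilation and relaxation of crystal dislocations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Patrizi and Valdinoci on the
annihilation of transition layers, and on the resulting long-time behavior,
in the Peierls--Nabarro model of any order $2s\in(0,2)$.

The colliding pair of layers is squeezed to an arbitrarily small width, at
constant speed, once at each of two different places. Comparing the two
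outcomes removes the pair together with its tails, so that no subsequent
relaxation step is needed. The corrector of the earlier proofs is replaced by
a compactly supported function obtained by duality.

The only facts about the equation that we quote are the existence of the layer
solution and well-posedness with comparison. The argument also yields an
explicit threshold for the external stress.
\end{abstract}
\maketitle

\section{Introduction}

In the Peierls--Nabarro model, the displacement of the atoms along a slip line
of a crystal is a function $v_\ep(t,x)$, where $\ep>0$ is the atomic scale.
It responds to the elasticity of the surrounding material, to a periodic
potential $W$ and to an external stress $\sigma$, according to the equation
\begin{equation}\label{eq}
\PP_\ep v_\ep:=\ep\,\partial_t v_\ep-\I v_\ep+\ep^{-2s}W'(v_\ep)=\sigma(t,x)
\quad\text{in }(0,+\infty)\times\R .
\end{equation}
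Here $s\in(0,1)$ and
\[
\I\varphi(x):=\frac12\int_\R
\frac{\varphi(x+y)+\varphi(x-y)-2\varphi(x)}{|y|^{1+2s}}\,dy .
\]
Throughout the paper, $W\in C^{3,\nu}(\R)$ for some $\nu\in(0,1)$, and
\[
W(\cdot+1)=W,\qquad W=0\text{ on }\Z,\qquad W>0\text{ on }\R\setminus\Z,
\qquad \beta:=W''(0)>0 .
\]
The stress $\sigma$ is bounded and Lipschitz continuous on
$[0,+\infty)\times\R$, with Lipschitz constant $M$.

A single dislocation is described by the layer solution $u$, which satisfies
\begin{equation}\label{layer}
\I u=W'(u),\quad u'>0,\quad u(-\infty)=0,\quad u(0)=\tfrac12,\quad
u(+\infty)=1 .
\end{equation}
To describe several of them, we call \emph{configuration} a finite, possibly
empty, family $y=(y_i)$ of distinct real numbers (the particles), each carrying
an orientation $\zeta_i\in\{-1,1\}$. We put
\[
U_\ep[y](x):=\sum_i u\Big(\zeta_i\frac{x-y_i}{\ep}\Big)-\#\{i:\zeta_i=-1\}.
\]
We fix a configuration $x_1^0<\dots<x_N^0$ with $K$ positive and $N-K$
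negative particles, and let $v_\ep$ be the solution of \eqref{eq} with
\begin{equation}\label{datum}
v_\ep(0,\cdot)=U_\ep[x^0]+\frac{\ep^{2s}}{\beta}\,\sigma(0,\cdot).
\end{equation}

As $\ep\to0$, the layers follow a system of ordinary differential equations;
see \cite{GM,DPV,DFV} for equal orientations and \cite{PV15} for arbitrary
ones. With the notation
\[
k(x):=\frac{x}{2s|x|^{1+2s}},\qquad
F_i(y):=\sum_{j\ne i}\zeta_j\,k(y_i-y_j),\qquad
\gamma:=\Big(\int_\R (u')^2\Big)^{-1},
\]
this system reads
\begin{equation}\label{ode}
\zeta_i\dot x_i=\gamma\big(F_i(x)-\sigma(t,x_i)\big),\qquad x_i(0)=x_i^0 .
\end{equation}
The \emph{collision time} $T_c$ is the maximal time of existence of a solution
with $x_1<\dots<x_N$.

Patrizi and Valdinoci described $v_\ep$ beyond $T_c$, first for two or three
layers \cite{PV16} and then for any number of them \cite{PV17}. Our purpose is
to give a simpler proof of the main result of \cite{PV17}, which is
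Theorem~\ref{T1} below, and of the five theorems built on it there. The six
statements are numbered as in \cite{PV17}, and each contains the original one.
The symbols $o(\cdot)$ in them refer to the limit $\ep\to0$.

\subsection{The segregate orientation case}
A configuration is \emph{segregate} if all its positive particles lie to the
left of all its negative ones. In this situation the two middle particles
collide, and shortly afterwards they can be dropped from the upper bound
for~$v_\ep$.

\begin{thm}\label{T1}
Let $x^0$ be segregate, $0<K<N$ and $T_c<+\infty$. Put
$J:=\{1,\dots,N\}\setminus\{K,K+1\}$. There are $\ep_0,c>0$ and, for
$\ep<\ep_0$, points $(x_i^\ep)_{i\in J}$ and numbers $T_\ep>T_c$,
$\varrho_\ep>0$, with
\begin{gather*}
x_i^\ep=x_i(T_c)+o(1),\qquad x_j^\ep-x_i^\ep\ge c\ \text{ for }i<j,\\
T_\ep=T_c+o(1),\qquad \ep^{2s}=o(\varrho_\ep),\qquad \varrho_\ep=o(\ep^s),
\end{gather*}
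such that the inequality
\begin{equation}\label{main}
v_\ep(t,x)\le\frac{\ep^{2s}}{\beta}\sigma(t,x)
+\sum_{i\in J}u\Big(\zeta_i\frac{x-x_i^\ep}{\ep}\Big)-(N-K-1)+\varrho
\end{equation}
holds for all $x\in\R$ when $t=T_\ep$ and $\varrho=\varrho_\ep$.
\end{thm}

\begin{thm}\label{T2}
In Theorem~\ref{T1}, the points $x_i^\ep$ and the time $T_\ep$ can be chosen so
that, for some positive $\tau_\ep=o(1)$ and
$\widetilde\varrho_\ep=o(\ep^{2s})$, inequality \eqref{main} holds with
$\varrho=\widetilde\varrho_\ep$ both at $t=T_\ep$ and at $t=T_\ep+\tau_\ep$.
\end{thm}

In \cite{PV17} the error $o(\ep^{2s})$ is obtained for $N>2$, at the later time
only, and after a further displacement of the points.

\subsection{The balanced orientation case}
From now on the orientations may come in any order. We fix $R>0$ such that
$|x_i^0|\le R$ for every $i$, and we set
\begin{equation}\label{sbar}
\overline\sigma:=\frac1{4s}\Big(2R\,(10N)^{N-K}\Big)^{-2s}.
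\end{equation}
If the two orientations are equally represented, all the layers disappear.

\begin{thm}\label{T3}
Let $N=2K$ and $\|\sigma\|_\infty\le\overline\sigma$. There are $T,\ep_0>0$ and
$0<\Lambda_\ep=o(1)$, independent of the order of the orientations, such that
$|v_\ep(T,x)|\le\Lambda_\ep$ for all $x\in\R$ and $\ep<\ep_0$.
\end{thm}

\begin{thm}\label{T4}
If $\sigma\equiv0$ in Theorem~\ref{T3}, then for all small $\ep$
\[
|v_\ep(t,x)|\le\Lambda_\ep\exp\Big(-\frac{\beta\,(t-T)}{2\ep^{1+2s}}\Big)
\quad\text{for }t\ge T,\ x\in\R .
\]
\end{thm}

The threshold in \cite{PV17} comes from a continuity argument, and an explicit
one is asked for there. Formula \eqref{sbar} provides one, with no claim of
optimality.

\subsection{The unbalanced orientation case}
Let $l:=2K-N$. Up to a reflection in space, the remaining case is $l\ge1$.
Then $l$ layers survive, and in the absence of stress they drive each other
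apart.

\begin{thm}\label{T5}
Let $l\ge1$ and $\|\sigma\|_\infty\le\overline\sigma$. There are $T,X,\ep_0>0$
and $0<\Lambda_\ep=o(\ep^{2s})$, independent of the order of the orientations,
such that for all $x\in\R$ and $\ep<\ep_0$
\begin{equation}\label{trap}
l\,u\Big(\frac{x-X}{\ep}\Big)-\Lambda_\ep\le
v_\ep(T,x)-\frac{\ep^{2s}}{\beta}\sigma(T,x)\le
l\,u\Big(\frac{x+X}{\ep}\Big)+\Lambda_\ep .
\end{equation}
\end{thm}

Since $u$ is increasing, the $l$ layers on the right may be centered at any
points $\underline x_i\le-X$, and those on the left at any points
$\overline x_i\ge X$. This gives the form stated in \cite{PV17}.

\begin{thm}\label{T6}
Let $\sigma\equiv0$ in Theorem~\ref{T5}, and put $\omega:=\frac1{1+2s}$. There
are $\ep_0,C,Y>0$ and $0<\alpha_\ep=o(1)$ with the following property. For
every $\rho>0$ there is $T_0>T$ such that, whenever $\ep<\ep_0$, $|x|\le\rho$
and $t>T_0$,
\begin{itemize}
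\item if $l=2m$, then $|v_\ep(t,x)-m|\le e_\ep(t)$;
\item if $l=2m+1$, then
\[
u\Big(\frac{x-d_\ep(t)}{\ep}\Big)-e_\ep(t)\le v_\ep(t,x)-m\le
u\Big(\frac{x+d_\ep(t)}{\ep}\Big)+e_\ep(t).
\]
\end{itemize}
Here $e_\ep(t):=C\ep^{2s}(1+t)^{-2s\omega}$ and
$d_\ep(t):=Y+\alpha_\ep[(1+t)^\omega-1]$.
\end{thm}

\subsection{Relation with the earlier proofs}
The proof in \cite{PV17} rests on an expansion of $u$ at infinity with a rate
and on the solution of a corrector equation \cite{GM,DPV,DFV}, on the decay of
this corrector \cite{PVh}, and on barriers from \cite{PV16} which remain valid
while a gap between particles tends to zero with $\ep$. Perturbations of
\eqref{ode} have to be controlled up to their collision times.
Theorems~\ref{T2} and~\ref{T6} each require a further barrier computation.
Later, for $s=\frac12$ and $\sigma\equiv0$, van Meurs and Patrizi \cite{vMP}
identified the limit of $v_\ep$ through all collisions, including multiple
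ones. That is a different statement, which we do not reprove; for a collision
of two particles, their proof uses the construction of \cite{PV16}.

Three observations shorten the argument.
\begin{itemize}
\item A barrier only needs particles which satisfy a differential
\emph{inequality}. Near a collision we can therefore move them at constant
speeds, on paths that do not depend on $\ep$.
\item At a fixed distance, a pair of opposite layers of width $h$ has a tail of
size $O(h)\,\ep^{2s}$. Squeezing the pair before discarding it gives the error
$o(\ep^{2s})$ at once.
\item As the paths do not depend on $\ep$, no rates are needed. The leading
term of the tail of $u$ follows by blowing down \eqref{layer}, and an
approximate corrector in $C_c^\infty(\R)$ is given by the Hahn--Banach theorem.
\end{itemize}
In this way there is a single barrier computation, which also gives
Theorem~\ref{T6} by scaling. We obtain no rates for the $o(1)$ terms, and the
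theorems do not assert any.

Several ideas are borrowed. The form of the barrier is due to Gonz\'alez and
Monneau \cite{GM}. The use of two barriers, which carry the colliding pair to
opposite sides, is due to Patrizi and Valdinoci \cite{PV16}. The reduction to
segregate configurations, the argument for Theorem~\ref{T4} and the use of a
decaying artificial stress for Theorem~\ref{T6} follow \cite{PV16,PV17}.
Testing against smooth strict supersolutions of a limit motion is in the spirit
of \cite{BS}, and approximate correctors are familiar in homogenization, see
for instance \cite{Mo}. Lemma~\ref{gaps} adapts a known estimate on the
smallest gap \cite{FIM,vMPP}, and the self-similar solution of \eqref{ode} used
in the last section appears in \cite{CDP}.
\medskip

Section~\ref{S2} constructs the barriers. Theorems~\ref{T1} and~\ref{T2} are
proved in Section~\ref{S3}, Theorems~\ref{T3} and~\ref{T5} in Section~\ref{S4},
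and Theorems~\ref{T4} and~\ref{T6} in Section~\ref{S5}.

\section{Preliminary observations}\label{S2}

\subsection{Toolbox}
We use two standard facts without proof.
\begin{itemize}
\item Problem \eqref{layer} has a unique solution $u\in C^2(\R)$, and $u'$ is
bounded \cite{CS,PSV}.
\item Problem \eqref{eq}, \eqref{datum} has a unique viscosity solution which
is continuous and bounded on bounded time intervals, and the comparison
principle holds \cite{JK} (see also \cite{GM,DPV,DFV}). We need it in this
form: if $V$ is bounded, $C^1$ in $t$ and $C^2$ in $x$ on $[a,b]\times\R$, with
$\PP_\ep V\ge\sigma$ and $V(a,\cdot)\ge v_\ep(a,\cdot)$, then $V\ge v_\ep$ on
$[a,b]\times\R$.
\end{itemize}
We write $H$ for the Heaviside function and $C_0(\R)$ for the continuous
functions vanishing at infinity. For $\varphi\in C_c^\infty(\R)$, the function
$\I\varphi$ is continuous and is $O(|x|^{-1-2s})$ at infinity. Note also that
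$k$ is odd, and that $k'(x)=-|x|^{-1-2s}$ and $\I H(x)=-k(x)$ for $x\ne0$.

The first lemma is known with a rate \cite{GM,DPV,DFV}. Without the rate it has
a brief proof.

\begin{lem}\label{tail}
For every $r>0$, uniformly for $|x|\ge r$,
\[
\ep^{-2s}W'\big(u(x/\ep)\big)\to-k(x),\qquad
\ep^{-2s}(u-H)(x/\ep)\to-k(x)/\beta\qquad\text{as }\ep\to0 .
\]
\end{lem}

\begin{proof}
Let $g_\ep:=\ep^{-2s}W'(u(\cdot/\ep))=\I[u(\cdot/\ep)]$. For
$\varphi\in C_c^\infty(\R\setminus\{0\})$, dominated convergence gives
\[
\int g_\ep\varphi=\int u(\cdot/\ep)\,\I\varphi\ \longrightarrow\
\int H\,\I\varphi=-\int k\varphi .
\]
Since $W''>0$ near $\Z$, for small $\ep$ the function $g_\ep$ is increasing on
each component of $\{|x|\ge\frac12\}$. Taking for $\varphi$ probability
densities concentrated just to the left and just to the right of $\pm1$, we
find $g_\ep(\pm1)\to-k(\pm1)$. In other words, $W'(u(z))/k(z)\to-1$ as
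$|z|\to\infty$. Both claims follow, because $k(x/\ep)=\ep^{2s}k(x)$ and
$W'(u(z))/(u-H)(z)\to\beta$.
\end{proof}

Next, we set
\[
L:=\I-W''(u),\qquad f:=\gamma u'+\frac{W''(u)}{\beta}-1 .
\]
By the definition of $\gamma$, and since $\int W''(u)u'=W'(1)-W'(0)=0$, we have
$\int fu'=0$.

\begin{lem}\label{corr}
The function $u'$ belongs to $C_0(\R)$, and for every $\eta>0$ there is
$\psi\in C_c^\infty(\R)$ such that $\|f-L\psi\|_\infty\le\eta$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the space of finite signed measures $\mu$ such that
$\int L\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty(\R)$. Testing
\eqref{layer} with $\varphi'$ shows that $u'\in\mathcal N$.

Every $\mu\in\mathcal N$ lies in $H^{-1}(\R)$ and solves
$(1-\I)\mu=(1-W''(u))\mu$. The symbol of $1-\I$ is $1+c_s|\xi|^{2s}$ with
$c_s>0$, and multiplication by the bounded Lipschitz function $W''(u)$
preserves $H^r(\R)$ for $|r|\le1$. For such $r$, therefore, $\mu\in H^r$
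implies $\mu\in H^{r+2s}$. Hence
$\mathcal N\subset H^{1+2s}(\R)\cap L^1(\R)\subset C_0(\R)$. In particular
$u',f\in C_0(\R)$.

We claim that $\mathcal N=\R u'$. If not, there is a nonzero
$\phi\in\mathcal N$ with $\int\phi=0$, so that $A:=\{\phi>0\}$ and its
complement both have positive measure. For $g\in H^{2s}(\R)$, the integrals
$\int_{|x-y|>h}(g(y)-g(x))|x-y|^{-1-2s}dy$ converge to $\I g$ in $L^2(\R)$ as
$h\to0$, by Plancherel's theorem. As $L\phi=Lu'=0$, we get
\[
0=\int_A(u'\,\I\phi-\phi\,\I u')
=\lim_{h\to0}\iint_{\substack{x\in A\\ |x-y|>h}}
\frac{u'(x)\phi(y)-\phi(x)u'(y)}{|x-y|^{1+2s}}\,dx\,dy .
\]
The double integrals converge absolutely. The part with $y\in A$ vanishes by
antisymmetry, while for $y\notin A$ the integrand is strictly negative. So the
limit cannot be zero, and the claim is proved.

Consequently, every continuous linear functional on $C_0(\R)$ which vanishes on
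$L(C_c^\infty(\R))$ also vanishes on $f$. By the Hahn--Banach theorem, $f$ lies
in the uniform closure of $L(C_c^\infty(\R))$.
\end{proof}

\subsection{Barriers}
A \emph{path} is a $C^1$ family of configurations $y(t)$, $t\in[a,b]$, with
fixed orientations. Paths never depend on $\ep$. We write $y-h\zeta$ for
$(y_i-h\zeta_i)$, and observe that $U_\ep[y-h\zeta]$ is nondecreasing in $h$.

\begin{lem}\label{barrier}
Let $q$ be smooth on $[a,b]\times\R$ and bounded together with its derivatives.
Let $y$ be a path such that
\begin{equation}\label{speed}
\zeta_i\dot y_i\le-\gamma c_i,\qquad\text{where }\
c_i(t):=q(t,y_i(t))-F_i(y(t)).
\end{equation}
For every $\delta>0$ there is $\psi\in C_c^\infty(\R)$ such that, for all small
$\ep$, the function
\begin{equation}\label{V}
V_\ep:=U_\ep[y(t)]+\ep^{2s}\Big(\frac q\beta+\sum_i c_i\,\psi(z_i)\Big),
\qquad z_i:=\zeta_i\frac{x-y_i(t)}{\ep},
\end{equation}
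satisfies on $[a,b]\times\R$ the inequalities $\PP_\ep V_\ep\ge q-\delta$ and
\begin{equation}\label{sandwich}
U_\ep[y(t)+\ep\zeta]\le V_\ep-\frac{\ep^{2s}}{\beta}\,q\le
U_\ep[y(t)-\ep\zeta].
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{corr} we can choose $\psi$ with
$|c_i(t)|\,\|f-L\psi\|_\infty\le\delta/2$ for all $i$ and $t$. Since $\psi$ has
compact support and $u'>0$, for small $\ep$ we have
\[
u(z-1)\le u(z)+\ep^{2s}c_i\psi(z)\le u(z+1)\quad\text{for all }z\in\R,
\]
which gives \eqref{sandwich}.

In the rest of the proof, $o(1)$ is uniform in $(t,x)\in[a,b]\times\R$. Given
$(t,x)$, let $y_i$ be a particle nearest to $x$. For $j\ne i$, the distance
$|x-y_j|$ is at least half the smallest gap along the path. Thus
\[
S:=\sum_{j\ne i}\zeta_j\,k(x-y_j)
\]
is bounded, and $u'(z_j)$, $\psi(z_j)$, $(\I\psi)(z_j)$ are $o(1)$ for $j\ne i$.
By Lemma~\ref{tail}, $V_\ep$ differs by an integer from
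\[
u(z_i)+\ep^{2s}\Big(\frac{q-S}{\beta}+c_i\psi(z_i)+o(1)\Big).
\]
We use \eqref{speed} in the first line below, \eqref{layer} and
Lemma~\ref{tail} in the second, and Taylor's formula in the third. With
$u,u',\psi,\I\psi,f$ evaluated at $z_i$,
\begin{align*}
\ep\,\partial_tV_\ep&=-\zeta_i\dot y_i\,u'+o(1)\ \ge\ \gamma c_iu'+o(1),\\
\I V_\ep&=\ep^{-2s}W'(u)-S+c_i\,\I\psi+o(1),\\
\ep^{-2s}W'(V_\ep)&=\ep^{-2s}W'(u)
+W''(u)\Big(\frac{q-S}{\beta}+c_i\psi\Big)+o(1).
\end{align*}
Combining the three lines, we obtain
\[
\PP_\ep V_\ep\ge q+c_i\,(f-L\psi)
+\Big(\frac{W''(u)}{\beta}-1\Big)(q-S-c_i)+o(1).
\]
Both factors of the last product are bounded. If $|x-y_i|\le\sqrt\ep$, the
second one is $O(\sqrt\ep)$ by the definition of $c_i$. Otherwise
$|z_i|\ge\ep^{-1/2}$, and the first one is $o(1)$. Hence
$\PP_\ep V_\ep\ge q-\delta/2+o(1)$.
\end{proof}

We say that a configuration $y$ \emph{dominates at time $t$} if, for every
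$\eta>0$,
\begin{equation}\label{dom}
v_\ep(t,\cdot)\le U_\ep[y-\eta\zeta]
+\frac{\ep^{2s}}{\beta}\big(\sigma(t,\cdot)+\eta\big)
\quad\text{on $\R$, for all small }\ep .
\end{equation}
By \eqref{datum}, $x^0$ dominates at time $0$. Domination is preserved when
positive particles are moved to the left or negative ones to the right. The
next result carries it forward in time.

\begin{prop}\label{move}
Let $y$ be a path on $[a,b]\subset[0,+\infty)$ such that
\begin{equation}\label{adm}
\zeta_i\dot y_i\le\gamma\big(F_i(y)-\sigma(t,y_i)\big)\quad\text{for all }i .
\end{equation}
If $y(a)$ dominates at time $a$, then $y(b)$ dominates at time $b$.
\end{prop}

\begin{proof}
Near the path, the right-hand sides of \eqref{adm} are Lipschitz in $y$ for the
maximum norm, with a constant $B$ independent of $t$. Let $\delta>0$ be small.
By mollification, we find $q$ as in Lemma~\ref{barrier} with
$\sigma+\delta\le q\le\sigma+2\delta$. Put
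$h(t):=\delta e^{(B+2\gamma)(t-a)}$ and $\widetilde y:=y-h\zeta$. Then
\[
\zeta_i\dot{\widetilde y}_i
\le\gamma\big(F_i(\widetilde y)-\sigma(t,\widetilde y_i)\big)+Bh-\dot h
\le\gamma\big(F_i(\widetilde y)-q(t,\widetilde y_i)\big).
\]
So Lemma~\ref{barrier}, applied to $\widetilde y$, gives $V_\ep$ with
$\PP_\ep V_\ep\ge\sigma$. For small $\ep$ we have
$v_\ep(a,\cdot)\le V_\ep(a,\cdot)$, by \eqref{sandwich} and by \eqref{dom} with
$\eta=\delta/2$. The comparison principle and \eqref{sandwich} yield
\[
v_\ep(b,\cdot)\le U_\ep\big[y(b)-(h(b)+\ep)\zeta\big]
+\frac{\ep^{2s}}{\beta}\big(\sigma(b,\cdot)+2\delta\big).
\]
Since $h(b)\to0$ as $\delta\to0$, the conclusion follows.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

The following lemma removes the middle pair of a segregate configuration. We
will use it with small $r$ in this section, and with large $r$ in the next one.

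\begin{lem}\label{kill}
Let $y_1<\dots<y_n$, with $n\le N$, be a segregate configuration with $p$
positive particles, $0<p<n$, which dominates at time $t_0$. Suppose that no gap
is smaller than $r:=y_{p+1}-y_p$, and that $\|\sigma\|_\infty\le k(r)/2$. Put
\[
\tau(r):=\frac{2r}{\gamma k(r)}=\frac{4s}{\gamma}\,r^{1+2s}.
\]
Then the configuration $\widehat y:=(y_i-4Nr\zeta_i)_{i\ne p,\,p+1}$ dominates
at time $t_0+\theta$ for every $\theta\in[\tau(r),2\tau(r)]$.
\end{lem}

\begin{proof}
\emph{Step 1: squeezing the pair.}
Fix $h\in(0,r/8)$. We consider two paths on $[t_0,t_0+\theta]$, which start
from $y$ and have constant velocities. In both, the particles with
$i\ne p,p+1$ travel to $\widehat y_i$. In the first, $y_{p+1}$ stays at rest
and $y_p$ travels to $y_{p+1}-h$. In the second, $y_p$ stays at rest and
$y_{p+1}$ travels to $y_p+h$.

Along either path, the middle gap stays in $[h,r]$ and all the other gaps are
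at least $r$. For $i=p,p+1$, every term of $F_i$ is positive, because the
configuration is segregate, and one of them is at least $k(r)$. Hence
\begin{equation}\label{inner}
\gamma(F_i-\sigma)\ge\frac{\gamma k(r)}2=\frac r{\tau(r)},
\end{equation}
while $\zeta_i\dot y_i\le r/\theta\le r/\tau(r)$. For the other indices we have
$|F_i|\le(N-1)k(r)$, so that
\[
\gamma(F_i-\sigma)\ge-\gamma Nk(r)=-\frac{2Nr}{\tau(r)}
\ge-\frac{4Nr}{\theta}=\zeta_i\dot y_i .
\]
By Proposition~\ref{move}, both final configurations dominate at time
$t:=t_0+\theta$.

\emph{Step 2: discarding the pair.}
Let
\[
D_\ep(x):=u\Big(\frac{2h+x}{\ep}\Big)+u\Big(\frac{2h-x}{\ep}\Big)-1 .
\]
We apply \eqref{dom} with $\eta=h$ to the two final configurations. For small
$\ep$ and all $x\in\R$, this gives
\[
v_\ep(t,x)\le U_\ep[\widehat y-h\zeta](x)
+\frac{\ep^{2s}}{\beta}\big(\sigma(t,x)+h\big)
+\min_{i=p,\,p+1}D_\ep(x-y_i),
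\]
where $y_p,y_{p+1}$ are the initial positions. One of the two numbers
$\xi=x-y_i$ satisfies $|\xi|\ge r/2$. For it, $\xi-2h$ and $\xi+2h$ have the
same sign and modulus at least $r/4$. By Lemma~\ref{tail}, uniformly in $x$,
\[
\beta\ep^{-2s}D_\ep(\xi)=k(\xi-2h)-k(\xi+2h)+o(1)
\le4h\,(r/4)^{-1-2s}+o(1).
\]
Since $h$ is arbitrarily small, while $r$, $t$ and $\widehat y$ do not depend
on $h$, the configuration $\widehat y$ dominates at time $t$.
\end{proof}

About system \eqref{ode} we only need to know which particles collide.

\begin{lem}\label{gaps}
Under the assumptions of Theorem~\ref{T1}, the gaps $x_{i+1}-x_i$ with $i\ne K$
are bounded below by a positive constant on $[0,T_c)$. Moreover, the limits
$x_i(T_c):=\lim_{t\uparrow T_c}x_i(t)$ exist, and $x_K(T_c)=x_{K+1}(T_c)$.
\end{lem}

\begin{proof}
Suppose that $K\ge2$. The function $g:=\min_{i<K}(x_{i+1}-x_i)$ is locally
Lipschitz. If the minimum is attained at $i$, we write
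\begin{align*}
F_{i+1}-F_i={}&k(x_{i+1}-x_1)+k(x_K-x_i)
+\sum_{j>K}\big[k(x_j-x_{i+1})-k(x_j-x_i)\big]\\
&+\sum_{j<K,\ j\ne i}\big[k(x_{i+1}-x_{j+1})-k(x_i-x_j)\big].
\end{align*}
All the terms are nonnegative. Indeed, $k$ decreases on each half-line, and in
the last sum the two arguments have the same sign and satisfy
$x_{i+1}-x_{j+1}\le x_i-x_j$ by minimality. Thus $\dot g\ge-\gamma Mg$ almost
everywhere, and $g\ge g(0)e^{-\gamma MT_c}$. The negative particles are treated
in the same way, after the reflection $x\mapsto-x$.

It follows that $\dot x_i$ is bounded for $i\ne K,K+1$. Since $F_K$ and
$F_{K+1}$ are positive, $x_K+\gamma\|\sigma\|_\infty t$ is increasing and
$x_{K+1}-\gamma\|\sigma\|_\infty t$ is decreasing, and both are bounded because
$x_K<x_{K+1}$. So all the limits exist. If $x_K(T_c)<x_{K+1}(T_c)$, the
solution would extend beyond $T_c$.
\end{proof}

We can now prove the two theorems. Take $t_n\uparrow T_c$ and let
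$r_n:=x_{K+1}(t_n)-x_K(t_n)$. By Proposition~\ref{move}, $x(t_n)$ dominates at
time $t_n$. By Lemma~\ref{gaps}, $r_n\to0$ and, after dropping finitely many
$n$, Lemma~\ref{kill} applies to $x(t_n)$. We obtain configurations
$\widehat y^{\,n}\to(x_i(T_c))_{i\in J}$ which dominate at both times
$t_n+\tau(r_n)$ and $t_n+2\tau(r_n)$. These times tend to $T_c$. They also
exceed $T_c$: as in \eqref{inner}, after $t_n$ the middle gap of \eqref{ode}
closes with speed at least $2r_n/\tau(r_n)$.

Choose $\ep_n$ strictly decreasing to $0$ such that \eqref{dom} holds for
$\widehat y^{\,n}$ at both times, with $\eta=1/n$, whenever $\ep\le\ep_n$. For
$\ep_{n+1}<\ep\le\ep_n$, define
\[
x_i^\ep:=\widehat y^{\,n}_i-\frac{\zeta_i}{n},\qquad
\tau_\ep:=\tau(r_n),\qquad T_\ep:=t_n+\tau_\ep,\qquad
\widetilde\varrho_\ep:=\frac{\ep^{2s}}{\beta n}.
\]
Then \eqref{main} holds with $\varrho=\widetilde\varrho_\ep$ at the times
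$T_\ep$ and $T_\ep+\tau_\ep$. For small $\ep$ it also holds with the larger
number $\varrho_\ep:=\ep^{3s/2}$. Finally, the points $x_i^\ep$ are uniformly
separated for small $\ep$, because their limits are strictly increasing in
$i\in J$. Theorems~\ref{T1} and~\ref{T2} are proved.\qed

\section{Proof of Theorems \ref{T3} and \ref{T5}}\label{S4}

We prove \eqref{trap} for every $l\ge0$. The case $l=0$ gives Theorem~\ref{T3},
after adding $\ep^{2s}\overline\sigma/\beta$ to $\Lambda_\ep$.

Let $R_j:=(10N)^jR$, $t_0:=0$ and $t_{j+1}:=t_j+\tau(2R_j)$. We claim that, for
$0\le j\le N-K$, some configuration in $[-R_j,R_j]$ with $K-j$ positive and
$N-K-j$ negative particles dominates at time $t_j$.

For $j=0$ we take $x^0$. Suppose that the claim holds for some $j<N-K$, and let
$p:=K-j$. Moving the positive particles to the left and the negative ones to
the right, we see that the segregate configuration
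\[
y_i:=\big(2(i-p)-1\big)R_j,\qquad i=1,\dots,N-2j,
\]
with $p$ positive particles, dominates at time $t_j$. All its gaps are equal to
$2R_j$, and $\overline\sigma\le k(2R_j)/2$ by \eqref{sbar}. Lemma~\ref{kill}
then gives the claim for $j+1$, since
$|\widehat y_i|\le2NR_j+8NR_j=R_{j+1}$.

Hence a configuration of $l$ positive particles dominates at time
$T:=t_{N-K}$. If $K=N$, in order to have $T>0$ we take instead $T:=1$, and apply
Proposition~\ref{move} to the path $(x_i^0-Ct)$ with $C$ large. In either case,
let $X>0$ be such that the $l$ particles lie to the right of $1-X$. Then
\eqref{dom}, used for every $\eta\in(0,1)$, shows that
\[
\sup_{x\in\R}\Big(v_\ep(T,x)-\frac{\ep^{2s}}{\beta}\sigma(T,x)
-l\,u\Big(\frac{x+X}{\ep}\Big)\Big)^+=o(\ep^{2s}).
\]
This is the upper bound in \eqref{trap}.

The lower bound follows by symmetry. Indeed, the function
\begin{equation}\label{sym}
\widetilde v_\ep(t,x):=l-v_\ep(t,-x)
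\end{equation}
solves \eqref{eq}, \eqref{datum} with potential $W(-\,\cdot)$, layer
$1-u(-\,\cdot)$, stress $-\sigma(t,-x)$, and particles $-x_i^0$ of orientation
$\zeta_i$. The numbers $\beta,\gamma,N,K,R$ are unchanged, and therefore so are
$\overline\sigma$ and $T$. The upper bound for $\widetilde v_\ep$ is the lower
bound for $v_\ep$. We conclude by taking the largest $X$ and $\Lambda_\ep$ over
the two bounds and over the finitely many orders of the orientations.\qed

\section{Proof of Theorems \ref{T4} and \ref{T6}}\label{S5}

Here $\sigma\equiv0$. In view of \eqref{sym}, it is enough to prove the upper
bounds.

\subsection{Proof of Theorem \ref{T4}}
For small $\ep$ we have $W'(v)\ge\beta v/2$ on $[0,\Lambda_\ep]$. So the
right-hand side of the asserted inequality is a supersolution for $t\ge T$. It
lies above $v_\ep$ at time $T$ by Theorem~\ref{T3}, and the comparison principle
applies.\qed

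\subsection{Proof of Theorem \ref{T6}}
In this proof all the orientations are positive.

\emph{Step 1: a self-similar motion.}
There are $a_1<\dots<a_l$ such that
\begin{equation}\label{self}
\omega a_i=\gamma F_i(a),\qquad a_{l+1-i}=-a_i .
\end{equation}
To see this, let $\Phi$ be a primitive of $k$ on $(0,+\infty)$, extended to $0$
by its limit. Since $\Phi$ is concave, the function
\[
E(a):=\frac\omega2\sum_ia_i^2-\gamma\sum_{i<j}\Phi(a_j-a_i)
\]
is strictly convex, coercive and lower semicontinuous on
$\{a_1\le\dots\le a_l\}$. At a boundary point, either $E=+\infty$ or, as
$k(0^+)=+\infty$, the derivative of $E$ in the direction $(1,2,\dots,l)$ is
$-\infty$. So the minimizer is interior, which gives the first identity in
\eqref{self}. Its uniqueness gives the second one.

Thus $m$ of the $a_i$ are negative, $m$ are positive, and one is zero if $l$ is
odd. Let $\alpha\in(0,1]$ be such that $\alpha\le a_i/2$ for all positive
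$a_i$, and put
\[
y_i(t):=(a_i-\alpha)\,t^\omega,\qquad
q(t):=\frac{\omega\alpha}{\gamma}\,t^{-2s\omega}.
\]
Since $\omega-1=-2s\omega$, condition \eqref{speed} holds with equality, and
$c_i(t)=c_i(1)\,t^{-2s\omega}$.

\emph{Step 2: a barrier for all times.}
We apply Lemma~\ref{barrier} on $[1,2]$ with $\delta=q(2)$. It gives $\psi$ and
$\ep(\alpha)\in(0,1)$ such that $\PP_\ep V_\ep\ge0$ and \eqref{sandwich} hold
at $t=1$ for all $\ep<\ep(\alpha)$. Formula \eqref{V} defines $V_\ep$ for every
$t>0$, and for $\lambda\ge1$
\begin{align*}
V_\ep(\lambda^{1+2s}t,\lambda x)&=V_{\ep/\lambda}(t,x),\\
\lambda^{2s}(\PP_\ep V_\ep)(\lambda^{1+2s}t,\lambda x)
&=(\PP_{\ep/\lambda}V_{\ep/\lambda})(t,x).
\end{align*}
Therefore $\PP_\ep V_\ep\ge0$ and \eqref{sandwich} hold for all $t\ge1$ and
$\ep<\ep(\alpha)$.

\emph{Step 3: comparison.}
Let $b:=X+a_l+1$, and decrease $\ep(\alpha)$ so that \eqref{trap} holds with
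$\Lambda_\ep\le\ep^{2s}q(1)/\beta$ for $\ep<\ep(\alpha)$. By \eqref{trap} and
\eqref{sandwich}, $v_\ep(T,x)\le V_\ep(1,x+b)$. Writing $\theta:=t-T+1$, we
deduce from the comparison principle and \eqref{sandwich} that, for $t\ge T$,
\[
v_\ep(t,x)\le\sum_{i=1}^l
u\Big(\frac{x+b+1-(a_i-\alpha)\theta^\omega}{\ep}\Big)
+\frac{\ep^{2s}\theta^{-2s\omega}}{\beta\gamma}.
\]
Let $|x|\le\rho$ and $t>T_0$, where $T_0\ge2T$ is large, independently of
$\alpha$ and $\ep$. Then $(1+t)/2\le\theta\le1+t$. Each of the $m$ terms with
$a_i<0$ is at most $1$. In a term with $a_i>0$ the numerator is at most
$-a_i\theta^\omega/4$, so that the term is at most
$C\ep^{2s}\theta^{-2s\omega}$, because $u(z)\le C|z|^{-2s}$ for $z<0$ by
Lemma~\ref{tail}. If $l$ is odd, the remaining term is at most
\[
u\Big(\frac{x+b+2+\alpha[(1+t)^\omega-1]}{\ep}\Big).
\]
This proves the upper bounds for $\ep<\ep(\alpha)$, with $\alpha$ in place of
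$\alpha_\ep$, with $Y:=b+2$, and with $C$ independent of $\alpha$. We decrease
$\ep(\alpha)$ once more, so that the same holds for the function \eqref{sym},
and we let $\alpha_\ep\to0$ so slowly that $\ep<\ep(\alpha_\ep)$ for all small
$\ep$.\qed

\end{document}
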